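\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[A metric Gelfand--Naimark theorem]{A metric Gelfand--Naimark theorem for unitary sets of JB$^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital JB$^*$-algebra $M$ is known to be determined by the metric space $\UU^0(M)$, the principal component of its set of unitaries. We determine which length spaces arise in this way, distances being measured as angles. A complete length space of diameter $\pi$ is isometric to some $\UU^0(M)$ if, and only if, it admits point reflections subject to three elementary conditions, and a compatible circle action satisfying
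$$d(s_xy,y)=2\max\{d(x,iy),d(x,-iy)\}-\pi .$$
The algebras which occur are exactly those of real rank zero, and so include all JBW$^*$-algebras. No linear, order or differentiable structure is assumed. As a consequence, we characterize the principal components of the unitary groups of C$^*$-algebras of real rank zero among all groups with a bi-invariant metric.
\end{abstract}

\maketitle

\section{Introduction}

Which metric spaces are sets of unitaries? A series of rigidity theorems leads to this question. O. Hatori and L. Moln\'ar proved that a surjective isometry between the unitary groups of two von Neumann algebras extends to a real linear isometry \cite{HM}, and Hatori obtained the same conclusion for the principal components of the unitary groups of unital C$^*$-algebras \cite{Ha}. In the Jordan setting, M. Cueto-Avellaneda and A.M. Peralta treated JBW$^*$-algebras \cite{CP}. Together with Y. Enami, D. Hirota and T. Miura, they then showed that an arbitrary unital JB$^*$-algebra $M$ is determined, up to Jordan $^*$-isomorphism, by the metric of the principal component $\UU^0(M)$ of its unitary set \cite{CEHMP}. These results were partly motivated by Tingley's problem on isometries between unit spheres, of which a general solution has recently been announced \cite{OAI}.\smallskip

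All these theorems compare two algebras which are given in advance. They say that the correspondence $M\mapsto\UU^0(M)$ is injective, and leave its range undescribed. Our purpose is to start from a metric space and to construct the algebra.\smallskip

We measure distances between unitaries by the \emph{angular metric}
$$d_M(u,v)=2\arcsin\big(\|u-v\|/2\big)\in[0,\pi],$$
which carries the same information as the norm distance. The circle group is denoted by $\TT$, and $|\arg\lambda|\in[0,\pi]$ for $\lambda\in\TT$.

\begin{definition}\label{def}
A \emph{metric symmetric space} is a non-empty, connected, complete metric space $(X,d)$ with $d\le\pi$, together with involutive isometries $s_x:X\to X$ ($x\in X$) such that, for all $x,y,z\in X$:
\begin{enumerate}
\item[(R1)] $d(s_xy,y)=2d(x,y)$ whenever $d(x,y)\le\pi/2$;
\item[(R2)] $d(s_xz,s_yz)\le 2d(x,y)$;
\item[(R3)] if $d(x,y)<\pi$, then $y=s_mx$ for some $m$ with $d(m,x)<\pi/2$.
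\end{enumerate}
It is a \emph{spectral symmetric space} if, in addition, $\TT$ acts on $X$ by isometries and
\begin{enumerate}
\item[(T1)] $d(\lambda x,x)=|\arg\lambda|$ and $s_x(\lambda y)=\overline\lambda\,s_xy$ for all $\lambda\in\TT$;
\item[(T2)] $d(s_xy,y)=2\max\{d(x,iy),d(x,-iy)\}-\pi$.
\end{enumerate}
\end{definition}

Every $\UU^0(M)$ is a spectral symmetric space. The reflections are $s_xy=U_x(y^*)$, that is, $xy^*x$ in a C$^*$-algebra, and (T2) expresses the spectral mapping theorem for squares. Our main result is the converse for length spaces (Theorem \ref{t main}):\smallskip

\emph{The spectral symmetric spaces which are length spaces are precisely the principal components of the unitary sets of the unital JB$^*$-algebras of real rank zero.}\smallskip

Here real rank zero means, as for C$^*$-algebras \cite{BP}, that the elements with finite spectrum are dense in the self-adjoint part. All von Neumann algebras and JBW$^*$-algebras have this property, and it is equivalent to $\UU^0(M)$ being a length space (Corollary \ref{c Lin}). We do not characterize the remaining principal components. Remark \ref{r sharp} shows that this would require further axioms.\smallskip

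For groups the axioms become very short. Let $G$ carry a complete bi-invariant length metric of diameter $\pi$, write $|g|=d(g,1)$, and suppose that the centre of $G$ contains $\TT$ with its arc metric. Theorem \ref{t group} says that $G$ is the principal component of the unitary group of a C$^*$-algebra of real rank zero, with $\TT$ as the group of scalars, if and only if squaring maps the open ball of radius $\pi/2$ onto the open ball of radius $\pi$, doubling lengths, and
$$|g^2|=2\max\{|ig|,|{-i}g|\}-\pi\qquad(g\in G).$$

There are well known geometric characterizations of operator algebras and Jordan structures. W. Kaup identified the unit balls of JB$^*$-triples with the bounded symmetric domains \cite{Ka}, and E.M. Alfsen and F.W. Shultz characterized the state spaces of JB-algebras and C$^*$-algebras \cite{AS}. After work of B. Lemmens, M. Roelands and M. Wortel on symmetries of Thompson's metric \cite{LRW}, Roelands and S. Tiersma characterized JB-algebras among order unit spaces by the existence of a gauge-reversing map \cite{RT}; see \cite{Ti} for C$^*$-algebras. In these results the geometric object lies in a given vector space. The closest precedent without an ambient space is the theorem of O. Loos that the compact Riemannian symmetric spaces with cubic unit lattice are the symmetric R-spaces \cite{Lo}, recently revisited in \cite{EHQ}. It concerns finite-dimensional manifolds and rests on root systems. As far as we know, no characterization among abstract metric spaces or metric groups has been given for the unitary sets of infinite-dimensional algebras.\smallskip

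Section \ref{s nec} shows that the axioms are necessary. In Section \ref{s Lie} we obtain a Banach--Lie algebra from (R1)--(R3), by adapting to reflections the random walk argument which D.H.J. Polymath devised for homogeneous length functions on groups \cite{Po}. In Section \ref{s Jordan} the closed geodesics provide a spectral theorem on the tangent space, and an analysis of pairs of projections shows that the resulting square is quadratic. Section \ref{s main} identifies the whole space.

\subsection{Definitions and background}

A \emph{JB-algebra} is a real Jordan--Banach algebra in which $\|a^2\|=\|a\|^2$ and $\|a^2\|\le\|a^2+b^2\|$. The unital JB-algebras are exactly the self-adjoint parts $M_{sa}$ of the unital JB$^*$-algebras $M$ \cite{Wr}. We write $L_ab=a\circ b$ and $U_a=2L_a^2-L_{a^2}$. An element $u$ is \emph{unitary} if it is invertible with inverse $u^*$, and $\UU^0(M)$ is the connected component of $\one$ in the set of unitaries.\smallskip

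We use the following standard facts (see \cite{HOS,CR} and \cite[\S1.1]{CEHMP}). The triple product satisfies $\{a,b,a\}=U_a(b^*)$ and $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$. For a unitary $u$, the map $U_u$ is a surjective linear isometry preserving unitaries. The \emph{isotope} $M(u)$ is a JB$^*$-algebra with unit $u$ and with the same norm, triple product and unitaries as $M$. Every unitary generates a commutative C$^*$-algebra. For $h\in M_{sa}$ we have $e^{iL_h}=U_{e^{ih/2}}$. By the Shirshov--Cohn theorem, the JB$^*$-subalgebra generated by $\one$ and two self-adjoint elements embeds unitally and isometrically in a C$^*$-algebra. The closed unit ball of $M$ is the closed convex hull of $e^{iM_{sa}}$ \cite{WY}.

\begin{theorem}[{\cite[\S\S2--3]{CEHMP}}]\label{t known}
Let $M$ and $N$ be unital JB$^*$-algebras.
\begin{enumerate}[$(a)$]
\item $\UU^0(M)$ consists of the elements $U_{e^{ih_n}}\cdots U_{e^{ih_1}}(\one)$ with $h_j\in M_{sa}$, and it is closed under $(x,y)\mapsto U_x(y^*)$.
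\item Every surjective isometry $\UU^0(M)\to\UU^0(N)$ extends to a surjective real linear isometry $M\to N$. If one exists, then $M$ and $N$ are Jordan $^*$-isomorphic.
\end{enumerate}
\end{theorem}

In a \emph{length space} the distance between two points is the infimum of the lengths of the paths joining them. If the diameter is at most $\pi$, every open ball of radius $\pi$ is then dense. This is the only consequence of the length condition that we shall use.

\section{The principal component as a spectral symmetric space}\label{s nec}

\begin{proposition}\label{p nec}
For every unital JB$^*$-algebra $M$, the space $(\UU^0(M),d_M)$, with $s_xy=U_x(y^*)$ and multiplication by scalars, is a spectral symmetric space. Points at distance less than $\pi$ are joined by a path whose length is their distance.
\end{proposition}

\begin{proof}
To prove $d_M(u,w)\le d_M(u,v)+d_M(v,w)$ we pass to an isotope and assume $u=\one$. Let $\varphi$ be a state extending a character of the algebra generated by $w$ at which $\one-w$ attains its norm. For the positive semidefinite form $\operatorname{Re}\varphi(a\circ b^*)$ the unitaries are unit vectors. The angle between two of them is at most their distance $d_M$, with equality for $\one$ and $w$. The triangle inequality for angles gives the claim. Thus $d_M$ is a metric. It is complete, and it assigns to paths the same length as the norm.

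The map $s_x$ is the involution of $M(x)$, hence an involutive isometry, and (T1) is clear. In the commutative C$^*$-algebra generated by $y$ in $M(x)$, the element $y$ is a $\TT$-valued function, $x=1$ and $s_xy=\overline y$. So (R1) and (T2) follow from the scalar case. If $d_M(x,y)<\pi$, then $y=e^{ih}$ in this algebra, with $\|h\|=d_M(x,y)$. The path $x_t=e^{ith}$, $0\le t\le1$, has length $\|h\|$, and $m=x_{1/2}$ satisfies (R3). The path $\{x_t,z,x_t\}$ has length at most $2\|h\|$. This proves (R2), which is trivial when $d_M(x,y)=\pi$.
\end{proof}

The Cayley transform $\kappa(h)=e^{2i\arctan h}$ is a homeomorphism from $M_{sa}$ onto the open ball of radius $\pi$ about $\one$. In a C$^*$-algebra,
$$\kappa(h)-\kappa(k)=2i(1-ih)^{-1}(h-k)(1-ik)^{-1},$$
and unitaries with invertible difference have a sum of norm less than $2$. By the Shirshov--Cohn theorem we obtain, for $h,k\in M_{sa}$,
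\begin{equation}\label{e Cayley}
h-k\text{ invertible}\quad\Longrightarrow\quad d_M(\kappa(h),-\kappa(k))<\pi .
\end{equation}
The next result is due to H. Lin for C$^*$-algebras \cite{Lin}. The use of the Cayley transform is borrowed from N. Filonov and Y. Safarov \cite{FS}.

\begin{proposition}\label{p dense}
If $M$ has real rank zero, then $\UU^0(M)$ is a length space.
\end{proposition}

\begin{proof}
Let $B(w)$ be the open ball of radius $\pi$ about $w$. The invertible elements are dense in $M_{sa}$, so \eqref{e Cayley} gives $B(\one)\subseteq\overline{B(-v)}$ for $v\in B(\one)$. Linear isometries act transitively on $\UU^0(M)$ by Theorem \ref{t known}$(a)$. Hence $B(w)\subseteq\overline{B(-v)}$ whenever $d_M(v,w)<\pi$. Replacing $(v,w)$ by $(-w,-v)$, we get $\overline{B(w)}=\overline{B(-v)}$ for all $w\in B(v)$. So $w\mapsto\overline{B(w)}$ is locally constant, hence constant, and every $B(w)$ is dense. The last assertion of Proposition \ref{p nec} completes the proof.
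\end{proof}

\section{The Lie algebra of a metric symmetric space}\label{s Lie}

Throughout this section $X$ is a metric symmetric space, and $C$ denotes absolute constants. Note that $s_xx=x$, and that $d(m,x)=d(x,y)/2$ in (R3). The group $\Gamma$ of surjective isometries of $X$ carries the complete bi-invariant metric $D(g,h)=\sup_xd(gx,hx)$. We put $|g|=D(g,\mathrm{id})$. By (R1) and (R2),
\begin{equation}\label{e ss}
|s_xs_y|\le2d(x,y),\quad\text{with equality if } d(x,y)\le\pi/2.
\end{equation}

The reflections are determined by the metric. The proof is the reflection argument for the Mazur--Ulam theorem \cite{Va}, as used in \cite{HHMM}.

\begin{lemma}\label{l MU}
Every surjective isometry $g:X\to X'$ between metric symmetric spaces satisfies $gs_x=s_{gx}g$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $d(x,y)\le\pi/4$ and $z=s_xy$. Let $H\subseteq\Gamma$ be the group preserving $\{y,z\}$. For $h\in H$ we have $d(hx,x)\le2d(x,y)\le\pi/2$. Moreover $h'=h^{-1}s_xh\in H$ and $d(h'x,x)=2d(hx,x)$. Hence $\sup_{h\in H}d(hx,x)=0$. Choose $m$ with $s_mgy=gz$ and $d(m,gy)=d(x,y)$. Then $g^{-1}s_mg\in H$, so $s_m$ fixes $gx$. Since $d(m,gx)\le\pi/2$, (R1) gives $m=gx$. Thus
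\begin{equation}\label{e localMU}
gs_xy=s_{gx}gy\qquad\text{if } d(x,y)\le\pi/4.
\end{equation}

Suppose that $h\in\Gamma$ is the identity near $x$, and let $d(x,y_0)\le\pi/2$. Choose $y_k$ with $y_k=s_{y_{k+1}}x$ and $d(y_k,x)=2^{-k}d(y_0,x)$. Then $h$ fixes $y_k$ for large $k$, and by \eqref{e localMU} it fixes $y_0$. So the interior of the fixed set of $h$ is closed, and $h=\mathrm{id}$ by connectedness. Apply this to $h=s_xg^{-1}s_{gx}g$.
\end{proof}

A \emph{flow} is a homomorphism $t\mapsto A^t$ from $\RR$ to $\Gamma$ of finite \emph{speed} $\|A\|=\sup_{t>0}|A^t|/t$. For flows $A,B$, the function $D(A^t,B^t)$ is continuous and subadditive, so
\begin{equation}\label{e Fekete}
\lim_{t\to0^+}D(A^t,B^t)/t=\sup_{t>0}D(A^t,B^t)/t.
\end{equation}
A flow is a \emph{translation at} $e\in X$ if $s_eA^ts_e=A^{-t}$ for all $t$.

\begin{lemma}\label{l transl}
\begin{enumerate}[$(a)$]
\item If $A$ is a translation at $e$, then $A^{2t}=s_{A^te}s_e$ for all $t$, and $|A^t|=d(A^te,e)=|t|\|A\|$ whenever $|t|\|A\|\le\pi$.
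\item If $d(e,x)<\pi$, there is a translation $A$ at $e$ with $A^1e=x$ and $\|A\|=d(e,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ By Lemma \ref{l MU}, $s_{A^te}s_e=A^ts_eA^{-t}s_e=A^{2t}$. If $t>0$ and $t\|A\|\le\pi/2$, it follows that $|A^{2t}|=d(A^{2t}e,e)=2d(A^te,e)$. So $|A^{2t}|/2t$ does not change when $t$ is halved, and it equals $\|A\|$ by \eqref{e Fekete}.

$(b)$ Put $x_0=x$ and choose $x_k$ with $x_k=s_{x_{k+1}}e$ and $d(x_k,e)=2^{-k}d(x,e)$. The isometries $g_k=s_{x_{k+1}}s_e$ satisfy $g_{k+1}^2=g_k$, $s_eg_ks_e=g_k^{-1}$ and $|g_k|\le2^{-k}d(x,e)$. Hence $A^{j/2^k}=g_k^j$ extends by continuity to the required flow.
\end{proof}

The next lemma makes the convergence in \eqref{e Fekete} uniform. It is a local version, for reflections, of the key proposition in \cite{Po}.

\begin{lemma}\label{l walk}
Let $A,B$ be translations at $e$ of speed at most $1$, let $N\ge1$ be an integer, and put $\Delta=D(A^{1/(4N)},B^{1/(4N)})$. Then
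$$D(A^t,B^t)\le t\big(4N\Delta+5/\sqrt N\big)\qquad(t>0).$$
\end{lemma}

\begin{proof}
Fix an integer $n\ge1$ and put $\tau=1/(4Nn)$, $\alpha=A^\tau$ and $\beta=B^\tau$. Then $\alpha=s_xs_e$ and $\beta=s_ys_e$, where $x$ and $y$ are within $\tau/2$ of $e$. By (R3) there is $m$ with $s_ms_ey=x$ and $d(m,e)\le\tau$. Take a translation $P$ at $e$ with $P^{1/2}=s_ms_e$ and speed $\sigma\le4\tau$. We have
$$P^{1/2}\beta P^{1/2}=P^{1/2}s_yP^{-1/2}s_e=\alpha,$$
and in particular $D(\alpha,\beta)\le\sigma$.

Put $f(j,k)=|\alpha^jP^k|$ for $j,k\in\ZZ$. Let $|j|\le2N$, $|k|\le N$ and $g=\alpha^jP^k$. This element is conjugate to $A^{j\tau/2}P^kA^{j\tau/2}=s_zs_e$, where $z=A^{j\tau/2}P^{k/2}e$. Since $4n\,d(z,e)\le12nN\tau=3$, Lemma \ref{l transl} gives $|g^{2n}|=2n|g|$. For $\tilde g=P^{1/2}gP^{-1/2}$, the element
$$\tilde g\beta=P^{1/2}\alpha^jP^{k-1}\alpha P^{-1/2}$$
is conjugate to $\alpha^{j+1}P^{k-1}$. Bi-invariance therefore yields
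$$D(g^n,\alpha^n)\le nf(j-1,k),\quad D(\tilde g^n,\beta^{-n})\le nf(j+1,k-1),\quad D(g^n,\tilde g^n)\le\sigma .$$
As $|\alpha^n\beta^{-n}|=\Delta$, we conclude that
$$2f(j,k)\le f(j-1,k)+f(j+1,k-1)+(\Delta+\sigma)/n .$$

Start at $(0,N)$ and take $2N$ independent steps, each equal to $(-1,0)$ or $(1,-1)$ with probability $1/2$. The walk stays in the permitted range and ends at $(J,-J/2)$, where $J$ is a sum of $2N$ independent signs. Since $f(J,-J/2)\le3\tau|J|$ and $\mathbb E|J|\le\sqrt{2N}$,
$$N\sigma=f(0,N)\le3\tau\sqrt{2N}+N(\Delta+\sigma)/n .$$
Hence $D(A^\tau,B^\tau)/\tau\le5/\sqrt N+4N(\Delta+4\tau)$. Let $n\to\infty$ and use \eqref{e Fekete}.
\end{proof}

\begin{proposition}\label{p comm}
If $g,h\in\Gamma$ and $|g|,|h|\le r$, then
$$|g^2|\ge2|g|-Cr^{4/3}\qquad\text{and}\qquad D(gh,hg)\le Cr^{4/3}.$$
\end{proposition}

\begin{proof}
We may assume $r\le1$. Let $e\in X$, and let $k\in\Gamma\setminus\{\mathrm{id}\}$ fix $e$. Then $k$ commutes with $s_e$. Apply Lemma \ref{l walk} to a translation $A$ of speed one and to $B=kAk^{-1}$, with $N=\lceil|k|^{-2/3}\rceil$. Since $\Delta\le2|k|$, we obtain
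\begin{equation}\label{e iso}
d(kx,x)\le C|k|^{1/3}d(x,e)\qquad\text{if } d(x,e)<\pi .
\end{equation}

By Lemma \ref{l transl}, each $q\in\Gamma$ with $|q|\le2r$ factors as $q=P_qk_q$. Here $P_q$ is the value at time one of a translation at $e$ of speed $d(qe,e)$, while $k_qe=e$ and $|k_q|\le4r$. By \eqref{e iso},
$$d(g^2e,e)\ge d(P_g^2e,e)-Cr^{4/3}=2d(ge,e)-Cr^{4/3}.$$
Likewise $ghe$ and $hge$ are within $Cr^{4/3}$ of $P_gP_he$ and $P_hP_ge$, respectively. For $q=P_gP_h$ we have $P_hP_g=s_eq^{-1}s_e=k_q^{-1}P_q$. So $P_hP_ge=k_q^{-1}(qe)$ is within $Cr^{4/3}$ of $qe$. Taking suprema over $e$ proves both inequalities.
\end{proof}

Let $\mathfrak g$ be the set of all flows. We write a flow $\xi$ as $t\mapsto\Exp t\xi$, define scalar multiples by changing the parameter, and let $\Ad(g)\xi$ be the conjugate of $\xi$ by $g\in\Gamma$.

\begin{theorem}\label{t Lie}
With the speed as norm, $\mathfrak g$ is a real Banach space. It has a bounded Lie bracket, preserved by the linear isometries $\Ad(g)$, such that $\Ad(\Exp\xi)=e^{\ad\xi}$. If $\|\xi\|,\|\eta\|\le r$, then
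\begin{gather}
D(\Exp(\xi+\eta),\Exp\xi\Exp\eta)\le Cr^{4/3},\label{e sum}\\
D(\Exp\xi,\Exp\eta)\le\|\xi-\eta\|\le D(\Exp\xi,\Exp\eta)+Cr^{4/3}.\label{e bilip}
\end{gather}
Moreover, with $J_\xi=\int_0^1e^{-t\ad\xi}\,dt$, we have for all $\xi,\eta$
\begin{equation}\label{e dexp}
D\big(\Exp(\xi+\eta),\Exp\xi\Exp(J_\xi\eta)\big)\le C\|\eta\|^{4/3}.
\end{equation}
\end{theorem}

\begin{proof}
We define the sum by Trotter's formula, and prove convergence by Young's method of deleting points \cite{Yo}. Put $W(t)=\Exp t\xi\Exp t\eta$. Proposition \ref{p comm} gives $D(W(s+t),W(s)W(t))\le C(r(s+t))^{4/3}$ for $s,t\ge0$. To a partition of $[0,t]$ into intervals of lengths $t_1,\dots,t_n$ associate $W(t_1)\cdots W(t_n)$. If $n\ge2$, two adjacent intervals have total length at most $2t/(n-1)$, and merging them moves the product by at most $C(rt/(n-1))^{4/3}$. These errors are summable in $n$, so every such product is within $C(rt)^{4/3}$ of $W(t)$. Consequently, refining a partition of mesh $\varepsilon$ moves the product by at most $Cr^{4/3}t\varepsilon^{1/3}$.

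The products thus converge as the mesh tends to zero. Their limits form a semigroup in $t$, and define a flow $\xi+\eta$ of speed at most $\|\xi\|+\|\eta\|$ which satisfies \eqref{e sum}. By \eqref{e Fekete} it is the only flow within $o(t)$ of $W(t)$ as $t\to0^+$. The vector space axioms follow from this uniqueness and Proposition \ref{p comm}. Also $\|\xi-\eta\|=\sup_{t>0}D(\Exp t\xi,\Exp t\eta)/t$. This gives the first inequality in \eqref{e bilip} and, since $\Gamma$ is complete, the completeness of $\mathfrak g$. Applying the first inequality of Proposition \ref{p comm} to $\Exp(2^{-k}\zeta)$ and summing, we get $|\Exp\zeta|\ge\|\zeta\|-C\|\zeta\|^{4/3}$. With $\zeta=\xi-\eta$ and \eqref{e sum}, this proves the rest of \eqref{e bilip}.

Each $\Ad(g)$ is a linear isometry. Apply \eqref{e bilip} to $\xi$ and $\Ad(g)\xi$, with $\|\xi\|=|g|^{3/4}$, to obtain $\|\Ad(g)-I\|\le C|g|^{1/4}$. Hence $\Ad(\Exp t\xi)=e^{t\ad\xi}$ for a bounded operator $\ad\xi$. It is linear in $\xi$ by the Lie product formula. It is bounded near $\xi=0$, where it is the logarithm of $\Ad(\Exp\xi)$. Put $[\xi,\eta]=(\ad\xi)\eta$. Then $[\xi,\xi]=0$, the maps $\Ad(g)$ preserve the bracket, and differentiation gives the Jacobi identity.

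Finally, put $g(t)=\Exp(-t\xi)\Exp t(\xi+\eta)$ and $\zeta(t)=\int_0^te^{-s\ad\xi}\eta\,ds$. Then
$$g(2t)=\Exp(-t\xi)\,g(t)\Exp(t\xi)\,g(t),\qquad\zeta(2t)=e^{-t\ad\xi}\zeta(t)+\zeta(t).$$
By \eqref{e sum}, the function $\varepsilon(t)=D(g(t),\Exp\zeta(t))$ satisfies $\varepsilon(2t)\le2\varepsilon(t)+C(t\|\eta\|)^{4/3}$ and $\varepsilon(t)=o(t)$. Summation over $t=2^{-k}$ proves \eqref{e dexp}.
\end{proof}

If $[\xi,\eta]=0$, the two flows commute and $\Exp(\xi+\eta)=\Exp\xi\Exp\eta$.\smallskip

Fix a base point $e\in X$. Let $V\subseteq\mathfrak g$ be the space of translations at $e$, that is, the $(-1)$-eigenspace of $\Ad(s_e)$. A flow in the $(+1)$-eigenspace fixes $e$, because $e$ is an isolated fixed point of $s_e$. For $a\in V$ put $\exp a=(\Exp a)e$. By Lemma \ref{l transl},
\begin{equation}\label{e exp}
\Exp2a=s_{\exp a}s_e,\qquad d(\exp a,e)=\|a\|\ \text{ if }\|a\|\le\pi,
\end{equation}
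and $\exp$ maps the open ball of radius $\pi$ in $V$ onto the open ball of radius $\pi$ about $e$. From \eqref{e ss} and \eqref{e bilip} we get, for $a,b\in V$ of norm at most $r$,
\begin{equation}\label{e expbilip}
d(\exp a,\exp b)\le\|a-b\|\le d(\exp a,\exp b)+Cr^{4/3}.
\end{equation}
The following lemma plays the part of the absence of conjugate points along minimizing geodesics.

\begin{lemma}\label{l conj}
If $b,c\in V$, $\|b\|<\pi$ and $e^{2\ad b}c=c$, then $[b,c]=0$.
\end{lemma}

\begin{proof}
Since $e^{\ad b}c=e^{-\ad b}c$, the element $w=c-e^{\ad b}c$ lies in $V$, and $e^{\ad b}w=-w$. Therefore $e^{-\ad b/2}w$ is fixed by $\Ad(s_e)$, so its flow fixes $e$. Equivalently, the flow $w$ fixes $m=\exp(b/2)$. Hence $d(\exp tw,e)\le2d(e,m)<\pi$ for all $t$, and $w=0$ by \eqref{e exp}. Repeating the argument gives $e^{2^{-k}\ad b}c=c$ for all $k\geq 0$, whence $[b,c]=0$.
\end{proof}

\section{Projections and the Jordan product on the tangent space}\label{s Jordan}

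In this section $X$ is a spectral symmetric space and a length space.\smallskip

By (T1), the flow $t\mapsto e^{it}$ is an element $\one\in V$ of norm one. It commutes with every $s_xs_e$, so $[\one,V]=0$. Writing $a+t$ for $a+t\one$, we have $\exp(a+t)=e^{it}\exp a$. Put
$$\mathfrak k=\{\delta\in\mathfrak g:\Ad(s_e)\delta=\delta,\ [\delta,\one]=0\}.$$
Then $[V,V]\subseteq\mathfrak k$, and from now on we work in the closed subalgebra $\mathfrak k\oplus V$, in which $\one$ is central. By an \emph{automorphism} we mean a map $\Ad(k)$, where $k\in\Gamma$ fixes $e$ and commutes with $\TT$. It preserves $V$ and $\one$. For instance, $e^{\ad\delta}$ is an automorphism for $\delta\in\mathfrak k$.\smallskip

A \emph{state} of $V$, or of a subspace containing $\one$, is a functional with $\|\varphi\|=\varphi(\one)=1$. States of subspaces extend to states of $V$. If $\|a\|\le\pi/2$, then (R1) and (T2) give $d(\exp a,\pm ie)=\|a\|+\pi/2$ for one of the signs, and so $\|a\mp\pi/2\|=\|a\|+\pi/2$. By the Hahn--Banach theorem and scaling,
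$$\|a\|=\max\{|\varphi(a)|:\varphi\text{ a state}\}\qquad(a\in V).$$
We order $V$ by its states, and write $\min a$ and $\max a$ for the extreme values of the states at $a$. The \emph{spectrum} of a point $x\in X$ is
$$\Sp(x)=\{\lambda\in\TT:d(x,-\lambda e)=\pi\}.$$

\begin{lemma}\label{l sp}
Let $a\in V$, $x\in X$ and $\theta\in\RR$.
\begin{enumerate}[$(a)$]
\item $\Sp(\exp2a)=\{\lambda^2:\lambda\in\Sp(\exp a)\}$.
\item $\Sp(\exp a)$ lies in $\{e^{it}:\min a\le t\le\max a\}$ and contains $e^{i\min a}$ and $e^{i\max a}$.
\item If $e^{i\theta}\notin\Sp(x)$, then $x=\exp b$ for some $b$ with $\|b-\theta-\pi\|<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=(i\lambda)^{-1}\exp a$ we have $s_ye=-\lambda^{-2}\exp2a$. By (T2), this point is at distance $\pi$ from $e$ exactly when $\lambda$ or $-\lambda$ belongs to $\Sp(\exp a)$. This proves $(a)$, and reduces $(b)$ to the case $\|a\|<\pi$. In that case, for $\max a-2\pi\le\theta\le\min a$,
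$$d(\exp a,-e^{i\theta}e)=\|a-\theta-\pi\|\le\pi,$$
with equality exactly at the two endpoints. For $(c)$, observe that $-e^{-i\theta}x$ lies in the open ball of radius $\pi$ about $e$.
\end{proof}

A \emph{projection} is an element $p\in V$ with $0\le p\le\one$ and $\exp(2\pi p)=e$. We then call $u=2p-\one$ a \emph{symmetry}. By Lemma \ref{l sp}$(b)$,
\begin{equation}\label{e int}
\exp(2\pi a)=e\quad\Longrightarrow\quad\min a,\ \max a\in\ZZ .
\end{equation}
Elements \emph{commute} if their bracket vanishes. An element is \emph{simple} if it has the form $\sum\lambda_jp_j$, where the $p_j$ are finitely many non-zero commuting projections with sum $\one$. All partial sums of the $p_j$ are then projections.

\begin{lemma}\label{l split}
Let $W\subseteq V$ be a subspace which contains $\one$ and a projection $p$, and commutes with $p$. Then every extreme state of $W$ takes the value $0$ or $1$ at $p$.
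\end{lemma}

\begin{proof}
By Milman's converse to the Krein--Milman theorem, it suffices to show that each $w\in W$ attains $m=\max w$ at a state with $\varphi(p)\in\{0,1\}$. We may assume $\|w\|<\pi/4$. Put $x=\exp(w+\pi p)=\exp(w-\pi p)$. Since $\exp(2w+2\pi p)=\exp2w$, Lemma \ref{l sp} shows that $\Sp(x)$ contains $e^{im}$ or $-e^{im}$.

The values of $w-\pi p$ on states lie in $(-5\pi/4,m]$. So in the first case $\max(w-\pi p)=m$, and a maximizing state has $\varphi(w)=m$ and $\varphi(p)=0$. The values of $w+\pi p$ lie in $(-\pi/4,m+\pi]$. So in the second case $\max(w+\pi p)=m+\pi$, and a maximizing state has $\varphi(w)=m$ and $\varphi(p)=1$.
\end{proof}

Spectral projections now appear as differences of two logarithms of one point.

\begin{proposition}\label{p spectral}
The simple elements are dense in $V$.
\end{proposition}

\begin{proof}
Let $\|a\|\le1$ and $0<r<1/2$. Choose $-3r=\theta_0<\dots<\theta_n=3r$ with mesh at most $r^2$. Open balls of radius $\pi$ are dense, so there is $x$ within $r^2$ of $\exp(ra)$ whose spectrum contains none of the $e^{i\theta_j}$. Write $x=\exp b_0$ with $\|b_0\|\le2r$. By \eqref{e expbilip}, $\|b_0-ra\|\le Cr^{4/3}$. Put $b_n=b_0+2\pi$, and choose the remaining $b_j$ by Lemma \ref{l sp}$(c)$. Then
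$$\exp b_j=x\quad\text{and}\quad\|b_j-\theta_j-\pi\|<\pi\qquad(0\le j\le n).$$
All the $\Exp2b_j$ equal $s_xs_e$, so $e^{2\ad b_j}b_k=b_k$. By Lemma \ref{l conj}, applied to $b_j-\theta_j-\pi$, the $b_j$ commute.

The elements $p_j=(b_j-b_{j-1})/2\pi$ have sum $\one$ and satisfy $\exp(2\pi p_j)=e$ and $-1<\min p_j\le\max p_j<2$. By \eqref{e int} they are projections. Let $\varphi$ be an extreme state of the span of the $b_j$. By Lemma \ref{l split}, $\varphi(p_j)=1$ for one index $j$, and $\varphi$ vanishes on the other projections. Hence
$$\theta_{j-1}<\varphi(b_{j-1})=\varphi(b_0)=\varphi(b_j)-2\pi<\theta_j .$$
It follows that $\|b_0-\sum\theta_jp_j\|\le r^2$. So $a$ is within $Cr^{1/3}$ of a simple element.
\end{proof}

For a symmetry $u=2p-\one$, the map $S_u=e^{\pi\ad u}=\Ad(\Exp2\pi p)$ is an automorphism, and $S_u^2=I$ by \eqref{e exp}. On $V$ we put $E_u=(I+S_u)/2$.

\begin{lemma}\label{l Peirce}
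Let $u$ be a symmetry and let $\varphi$ be a state.
\begin{enumerate}[$(a)$]
\item $E_u$ projects $V$ onto $V_u=\{x\in V:[u,x]=0\}$. For all $x\in V$,
$$x-E_ux=[[u,x],u]\qquad\text{and}\qquad S_u[u,x]=-[u,x].$$
\item If $\varphi(u)=\pm1$, then $\varphi\circ E_u=\varphi$.
\item $\varphi\circ E_u=\alpha\varphi_++(1-\alpha)\varphi_-$, where $0\le\alpha\le1$ and $\varphi_\pm$ are states with $\varphi_\pm(u)=\pm1$. A term of weight zero is omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The function $t\mapsto e^{t\ad u}x$ has period $2\pi$. Its cosine coefficients $x_k$ lie in $V$, and satisfy $[u,x_0]=0$ and $(\ad u)^2x_k=-k^2x_k$. For $k\ge2$, Lemma \ref{l conj} with $b=\pi u/k$ gives $[u,x_k]=0$, so $x_k=0$. Thus $x=x_0+x_1$ and $S_ux=x_0-x_1$, and $(a)$ follows.

$(b)$ Let $\delta=[u,x]$. The function $\varphi(e^{t\ad\delta}u)$ has an extremum at $t=0$, where its derivative is $\varphi(x-E_ux)$.

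$(c)$ By Lemma \ref{l split}, the state space of $V_u$ is the convex hull of the two compact faces on which $u=\pm1$. Decompose $\varphi|_{V_u}$ and compose with $E_u$.
\end{proof}

The square of a simple element must be $\sum\lambda_j^2p_j$. The difficulty is to show that this depends quadratically on the element, and the next proposition is the main step. In a C$^*$-algebra it would bound the variance of $pvp$, where $u=2p-\one$. Its proof recovers enough of the theory of two projections from the Lie bracket. The relations found in the first step are those of the Onsager algebra (cf. \cite{Da}).

\begin{proposition}\label{p two}
Let $u,v$ be symmetries and let $\varphi$ be a state with $\varphi(u)=1$. Let $\ell$ be the length of the compact interval $\mathcal I=\{\omega(v):\omega\text{ a state},\ \omega(u)=1\}$. Then
$$0\le\varphi(E_vu)-\varphi(v)^2\le2\ell .$$
\end{proposition}

\begin{proof}
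\emph{Step 1: multipliers.} Define symmetries $u_n$ ($n\in\ZZ$) by $u_0=u$, $u_1=v$ and $u_{n+1}=S_{u_n}u_{n-1}$. Then $S_{u_{n+1}}=S_{u_n}S_{u_{n-1}}S_{u_n}$. So $R=S_{u_{n+1}}S_{u_n}$ does not depend on $n$, it maps each $u_n$ to $u_{n+2}$, and $S_{u_j}RS_{u_j}=R^{-1}$. It follows that $S_{u_j}u_n=u_{2j-n}$. For $\delta_k(j)=[u_j,u_{j+k}]$, Lemma \ref{l Peirce}$(a)$ gives
\begin{equation}\label{e Ons}
\delta_k(j-k)=\delta_k(j),\qquad[\delta_k(j),u_j]=\tfrac12(u_{j+k}-u_{j-k}).
\end{equation}
We claim that $\delta_k(j)=\delta_k$ does not depend on $j$. This is clear for $k=0,1$. By the Jacobi identity,
$$2[\delta_1,\delta_k(j)]=\delta_{k-1}(j+1)-\delta_{k-1}(j)+\delta_{k+1}(j)-\delta_{k+1}(j-1).$$
If the claim holds for $k-1$ and $k$, then $j\mapsto\delta_{k+1}(j)$ is an arithmetic progression. It is periodic by \eqref{e Ons}, hence constant.

Let $\mathcal W$ be the real Banach algebra of functions $f(\theta)=\sum\alpha_ne^{in\theta}$ with real, absolutely summable coefficients. Put $\Pi f=\sum\alpha_nu_n$. Then $E_u\Pi f=\Pi(\operatorname{Re}f)$, and $[\delta_k,\Pi f]=\Pi(i\sin(k\theta)f)$ by \eqref{e Ons}. Exponentiating linear combinations of the $\delta_k$, we obtain for every real sine polynomial $\psi$ an automorphism $K_\psi$ with
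\begin{equation}\label{e mult}
K_\psi\Pi f=\Pi(e^{i\psi}f)\qquad(f\in\mathcal W).
\end{equation}
A smooth unimodular $f\in\mathcal W$ has the form $\pm e^{in\theta}e^{i\psi}$, with $\psi$ smooth, odd and periodic. Approximating $\psi$ by its Fourier sums, we deduce that $\|\Pi f\|\le1$.\smallskip

\emph{Step 2: spectral measures.} Let $G$ be a real polynomial with $|G|\le1$ on $[-1,1]$ and $|G(\pm1)|=1$. We claim that $\|\Pi(G(\cos\theta))\|\le1$. Let $G_0(c)$ be the one of $\pm c,\pm c^2$ which agrees with $G$ at $\pm1$. Replacing $G$ by $(1-\varepsilon)G+\varepsilon G_0$, we may assume that $|G|<1$ on $(-1,1)$ and $G'(\pm1)\ne0$. Then $1-G(c)^2=(1-c^2)H(c)$, with $H>0$ on $[-1,1]$. So $G(\cos\theta)$ is the real part of the smooth unimodular function $G(\cos\theta)+i\sin\theta\sqrt{H(\cos\theta)}\in\mathcal W$, and the claim follows.

Let $\omega$ be a state with $\omega(u)=\pm1$, and put $\Lambda(G)=\omega(u)\,\omega(\Pi(G(\cos\theta)))$ for every polynomial $G$. Then $\Lambda(1)=1$. If $b=(\frac{1+c}2)^j(\frac{1-c}2)^k$, the claim applies to $1-2b$ and gives $\Lambda(b)\ge0$. By Hausdorff's moment theorem, $\Lambda$ is represented by a unique probability measure $\mu_\omega$ on $[-1,1]$. By Lemma \ref{l Peirce}$(b)$ and continuity,
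\begin{equation}\label{e measure}
\omega(\Pi f)=\omega(u)\int\operatorname{Re}f(\arccos c)\,d\mu_\omega(c)\qquad(f\in\mathcal W).
\end{equation}
Since $v=u_1$ and $E_vu=(u_0+u_2)/2$, we have in particular
$$\omega(v)=\int c\,d\mu_\omega,\qquad\omega(E_vu)=\int c^2\,d\mu_\omega\qquad\text{if }\omega(u)=1.$$
The quantity to be estimated is therefore the variance of $\mu=\mu_\varphi$.\smallskip

\emph{Step 3: localization.} Let $F\subseteq[-1,1]$ be closed, with $\pm1\in F$ and $\mu(F)>0$. We claim that $\mu|_F/\mu(F)=\mu_\omega$ for a state $\omega$ with $\omega(u)=1$. Apply Lemma \ref{l Peirce}$(c)$ to $\varphi\circ K_\psi$. By \eqref{e mult} and \eqref{e measure}, the measure $\cos\psi(\arccos c)\,d\mu(c)$ has the form
\begin{equation}\label{e form}
\alpha\mu_{\varphi_+}-(1-\alpha)\mu_{\varphi_-},\qquad0\le\alpha\le1,\quad\varphi_\pm(u)=\pm1.
\end{equation}
These measures form a weak$^*$ compact set. The function $\pi\min\{1,n\operatorname{dist}(\cos\theta,F)\}$ vanishes at $0$ and $\pi$, so it is within $1/n$ of a sine polynomial $\psi_n$ on $[0,\pi]$. Letting $n\to\infty$, we see that $\mu|_F-\mu|_{[-1,1]\setminus F}$ has the form \eqref{e form}. Its total variation is one, so the minimality of the Jordan decomposition forces $\alpha\mu_{\varphi_+}=\mu|_F$. This proves the claim.

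Suppose first that $\mu(\{\pm1\})=0$. If a closed interval $J$ has positive measure, the claim for $F=J\cup\{\pm1\}$ shows that $J$ meets $\mathcal I$. Thus $\mu$ is carried by $\mathcal I$, and its variance is at most $\ell^2\le2\ell$.

Otherwise take $F=\{\pm1\}$. We obtain a state $\omega$ with $\omega(E_vu)=1$. Decompose $\omega\circ E_v$ by Lemma \ref{l Peirce}$(c)$ for $v$. A component of positive weight takes the value $1$ at $u$ and $\pm1$ at $v$. Hence $\mathcal I$ contains $1$ or $-1$, and the variance is at most $1-\varphi(v)^2\le2(1-|\varphi(v)|)\le2\ell$.
\end{proof}

\begin{theorem}\label{t JB}
There is a product which makes $V$, with its given norm, a JB-algebra with unit $\one$, such that $(\sum\lambda_jp_j)^2=\sum\lambda_j^2p_j$ for every simple element. For $\delta\in\mathfrak k$ the operator $\ad\delta$ is a derivation of $V$, and
\begin{equation}\label{e curv}
[[x,y],z]=-[L_x,L_y]z\qquad(x,y,z\in V).
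\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the family of quadratic forms
$$N_{\varphi,u}(x)=\varphi(x)^2-\varphi([x,[x,u]])\qquad(x\in V),$$
where $u$ is a symmetry and $\varphi$ is a state with $\varphi(u)=1$. This family is uniformly bounded. For a projection $q=(\one+v)/2$, Lemma \ref{l Peirce}$(a)$ gives $[v,[v,u]]=E_vu-u$, and so
\begin{equation}\label{e N}
\varphi(q)-N_{\varphi,u}(q)=\tfrac14\big(\varphi(E_vu)-\varphi(v)^2\big).
\end{equation}
Let $x_k=\sum_j\lambda_{kj}q_{kj}$ be finitely many simple elements, put $y_k=\sum_j\lambda_{kj}^2q_{kj}$, and let $\alpha_k\in\RR$. We claim that
\begin{equation}\label{e key}
\Big\|\sum_k\alpha_ky_k\Big\|\le\sup_{N\in\mathcal N}\Big|\sum_k\alpha_kN(x_k)\Big| .
\end{equation}

Let $W$ be the finite-dimensional span of the $q_{kj}$. Let $\omega$ be an exposed point of its state space, so that $\omega$ is the only state of $W$ maximizing some $a\in W$. Choose simple elements $a_n\to a$, and let $p_n$ be a projection with largest coefficient in $a_n$. States with $\varphi(p_n)=1$ exist by \eqref{e int}. All of them satisfy $\varphi(a)\ge\max a-2\|a-a_n\|$, so by compactness their restrictions to $W$ tend to $\omega$ uniformly. Choose one such state $\varphi_n$ and put $N_n=N_{\varphi_n,2p_n-\one}$. By \eqref{e N} and Proposition \ref{p two}, $N_n(q)\to\omega(q)$ for every projection $q\in W$. Now
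$$N\Big(\sum_j\lambda_jq_j\Big)=\sum_j\lambda_j^2N(q_j)+\sum_{j<l}\lambda_j\lambda_l\big(N(q_j+q_l)-N(q_j)-N(q_l)\big)$$
for every quadratic form $N$. Hence $N_n(x_k)\to\omega(y_k)$ for each $k$. By Straszewicz's theorem the state space of $W$ is the closed convex hull of its exposed points, and \eqref{e key} follows.

By \eqref{e key}, the square of a simple element does not depend on its representation, and squaring is Lipschitz on bounded sets. It extends continuously to $V$, and \eqref{e key} holds for arbitrary $x_k\in V$ with $y_k=x_k^2$. Thus the square satisfies every linear relation which all quadratic forms satisfy. In particular
$$x\circ y=\tfrac14\big((x+y)^2-(x-y)^2\big)$$
is symmetric and bilinear, and $x\circ x=x^2$. The relations $\one\circ x=x$, $x^2\ge0$ and $\|x^2\|=\|x\|^2$ extend from simple elements. They imply $\|x^2\|\le\|x^2+y^2\|$. For unit vectors $x,y$, the product is a difference of two positive elements of norm at most one, so $\|x\circ y\|\le1$. Automorphisms preserve projections, hence the product. Therefore $\mathfrak k$ acts by derivations.\smallskip

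We turn to the Jordan identity. Let $u$ be a symmetry. From $u^2=\one$ we get $u\circ[\delta,u]=0$ for $\delta\in\mathfrak k$, so $L_u=L_uE_u$ by Lemma \ref{l Peirce}$(a)$. If $v$ is a symmetry commuting with $u$, then $S_vu=u$, so $L_u$ commutes with $E_v$. This includes the case $v=u$. It follows that $L_uL_vy$ and $L_vL_uy$ lie in $V_u\cap V_v$ for all $y\in V$. Extend an extreme state of this subspace to a state $\varphi$ of $V$. By Lemma \ref{l split}, $\varphi(u),\varphi(v)\in\{\pm1\}$. Then $\varphi((u-\varphi(u))^2)=0$, and the Cauchy--Schwarz inequality gives $\varphi\circ L_u=\varphi(u)\varphi$. The same holds for $v$. Hence
$$\varphi(L_uL_vy)=\varphi(u)\varphi(v)\varphi(y)=\varphi(L_vL_uy),$$
and $[L_u,L_v]=0$. Consequently $[L_x,L_{x^2}]=0$ for simple $x$, and by continuity for all $x$. So $V$ is a JB-algebra.

Taking $v=u$ and using Lemma \ref{l Peirce}, we also obtain $L_u^2=E_u=I+(\ad u)^2$ on $V$. The quadratic map $x\mapsto(\ad x)^2|_V-L_x^2+L_{x^2}$ thus vanishes on symmetries. It is unchanged when a scalar is added to $x$, so it vanishes on projections. By the expansion of quadratic forms used above it vanishes on simple elements, hence everywhere. This says that
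$$B(x,y,z)=[[x,y],z]+[L_x,L_y]z$$
vanishes when $z=x$. Since $B$ is antisymmetric in $x,y$, it is alternating. Its cyclic sum is zero, so $B=0$.
\end{proof}

\section{Metric spaces which are principal components}\label{s main}

Keep the hypotheses of Section \ref{s Jordan}, and let $M=V\oplus iV$ be the JB$^*$-algebra with self-adjoint part $V$. It has real rank zero by Proposition \ref{p spectral}. Formula \eqref{e curv} is infinitesimal, and does not distinguish $\UU^0(M)$ from its covering spaces or their quotients. The next proposition compares the metrics globally.

\begin{proposition}\label{p global}
If $a,b\in V$ have norm less than $\pi$, then
$$d(\exp a,\exp b)=d_M(e^{ia},e^{ib}).$$
\end{proposition}

\begin{proof}
By Theorem \ref{t JB}, the formula $\rho(\delta+x)=\ad\delta+iL_x$ defines a bounded Lie homomorphism from $\mathfrak k\oplus V$ to the operators on $M$, where $\ad\delta$ is extended complex linearly from $V$. Observe that $\rho(\xi)\one=0$ only if $\xi\in\mathfrak k$.

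We say that a curve $\gamma$ in $\Gamma$ has \emph{logarithmic derivative} $\omega(t)\in\mathfrak g$ if
$$D\big(\gamma(t+\varepsilon),\gamma(t)\Exp(\varepsilon\omega(t))\big)=o(\varepsilon).$$
For a smooth curve $\xi(t)$ in $V$, the curve $\Exp\xi(t)$ has logarithmic derivative $J_{\xi}\xi'$, by \eqref{e dexp}. By \eqref{e sum}, a product $\gamma_1\gamma_2$ has logarithmic derivative $\Ad(\gamma_2)^{-1}\omega_1+\omega_2$. These are also the rules for computing $G^{-1}G'$ when $G$ is a product of operator exponentials. So if $\gamma=\prod\Exp\xi_j$ has logarithmic derivative $\omega$, then $\omega\in\mathfrak k\oplus V$, and $G=\prod e^{\rho(\xi_j)}$ satisfies $G^{-1}G'=\rho(\omega)$.

Let $h\in V$ be simple and invertible, and let $k\in V$. For $0\le t\le1$ put
$$a_t=2\arctan(h+tk),\qquad b_t=2\arctan(tk),\qquad w_t=-e^{-iL_{b_t}}(e^{ia_t}).$$
By \eqref{e Cayley}, the unitary $w_t$ satisfies $d_M(w_t,\one)=d_M(e^{ia_t},-e^{ib_t})<\pi$. Write $w_t=e^{ic_t}$ with $\|c_t\|<\pi$. The curves $a_t,b_t,c_t$ are smooth, by the holomorphic functional calculus. Consider
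$$\gamma(t)=\Exp(-c_t)\Exp(-b_t)\Exp(a_t),\qquad G(t)=e^{-iL_{c_t}}e^{-iL_{b_t}}e^{iL_{a_t}}.$$
Since $G(t)\one=-\one$ for all $t$, the logarithmic derivative of $\gamma$ lies in $\mathfrak k$. Hence $d(\gamma(t+\varepsilon)e,\gamma(t)e)=o(\varepsilon)$ for every $t$, and $\gamma(t)e$ is constant.

At $t=0$ we have $b_0=0$ and $a_0=\sum\theta_jp_j$, with $0<|\theta_j|<\pi$. Therefore $c_0=a_0-\pi u$, where $u=\sum\operatorname{sign}(\theta_j)p_j$ is a symmetry, and $\gamma(0)e=\exp(\pi u)=-e$. Thus $\gamma(1)e=-e$, that is, $\Exp(-b_1)\exp a_1=-\exp c_1$. It follows that
$$d(\exp a_1,-\exp b_1)=d(\exp c_1,e)=\|c_1\|=d_M(e^{ia_1},-e^{ib_1}).$$
As $h$ and $k$ vary, the pairs $(a_1,b_1)$ are dense among the pairs of elements of norm less than $\pi$. So $d(\exp a,-\exp b)=d_M(e^{ia},-e^{ib})$ for all such pairs.

Finally, let $b$ be simple and invertible, with $\|b\|<\pi$, and put $b'=b-\pi\operatorname{sign}(b)$. Then $\|b'\|<\pi$, $-\exp b'=\exp b$ and $-e^{ib'}=e^{ib}$. This proves the proposition for a dense set of $b$, and hence in general.
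\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{t main}
For a metric space $X$ the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ is isometric to $(\UU^0(M),d_M)$ for a unital JB$^*$-algebra $M$ of real rank zero;
\item $X$ is a length space and admits the structure of a spectral symmetric space.
\end{enumerate}
The algebra $M$ is unique up to Jordan $^*$-isomorphism. Given a structure as in $(b)$ and a point $e\in X$, the isometry $\Phi:X\to\UU^0(M)$ can be chosen so that
$$\Phi(e)=\one,\qquad\Phi(\lambda x)=\lambda\Phi(x),\qquad\Phi(s_xy)=U_{\Phi(x)}(\Phi(y)^*).$$
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ This is the content of Propositions \ref{p nec} and \ref{p dense}.

$(b)\Rightarrow(a)$ Let $M=V\oplus iV$ be as above. By Proposition \ref{p global}, the rule $\exp a\mapsto e^{ia}$, for $\|a\|<\pi$, is a well defined surjective isometry between the open balls of radius $\pi$ about $e$ and $\one$. Both balls are dense, the second one by Proposition \ref{p dense}. By completeness the map extends to a surjective isometry $\Phi:X\to\UU^0(M)$.

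Reducing the coefficients of simple elements modulo $2\pi$ and using continuity, we see that $\Phi(\exp a)=e^{ia}$ for every $a\in V$. Hence $\Phi$ commutes with $\TT$. It preserves the reflections by Lemma \ref{l MU}. Uniqueness of $M$ is Theorem \ref{t known}$(b)$.
\end{proof}

Combining existence and uniqueness with Proposition \ref{p nec} gives the Jordan version of Lin's characterization of real rank zero \cite{Lin}.

\begin{corollary}\label{c Lin}
A unital JB$^*$-algebra $M$ has real rank zero if, and only if, $(\UU^0(M),d_M)$ is a length space.
\end{corollary}

If $\UU^0(M)$ is compact, so is its closed convex hull, and $M$ is finite-dimensional. The Jordan--von Neumann--Wigner classification (see \cite{HOS}) then yields an explicit list.

\begin{corollary}
The compact length spaces admitting the structure of a spectral symmetric space are the finite products, with the maximum metric, of the unitary sets of the simple finite-dimensional JB$^*$-algebras, namely
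$$U(n)/O(n),\quad U(n),\quad U(2n)/Sp(n),\quad(\TT\times S^n)/\{\pm1\}\ (n\geq 2),\quad(\TT\cdot E_6)/F_4,$$
with their angular metrics.
\end{corollary}

\begin{remark}\label{r sharp}
Neither the length condition nor (T2) can be omitted.

Let $E$ be any complete order unit space. Give $E/2\pi\ZZ\one$ the quotient metric truncated at $\pi$, and put $s_xy=2x-y$ and $e^{it}x=x+t\one$. Then
$$d(a,0)=\max\{|\arg e^{it}|:\min a\le t\le\max a\},$$
and it follows that this is a spectral symmetric space. Take $E=\ell_1^3$, with a basis vector as order unit. Secondly, $\TT\times S^2$, with the maximum of the arc metrics, is a length space satisfying every axiom except (T2).

Neither space is isometric to a principal component. Indeed, by Lemma \ref{l MU} an isometry would preserve the curves $t\mapsto\exp ta$, and so would induce an isometry of the tangent space onto $M_{sa}$. In our examples the tangent unit balls are an octahedron and a cylinder. The unit ball of a three-dimensional JB-algebra is a cube or a double cone.
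\end{remark}

\subsection{Metric groups which are unitary groups}

When the metric space is a group, the extension theorem of \cite{CEHMP} turns the group law into an associative product.

\begin{theorem}\label{t group}
Let $G$ be a group with a bi-invariant metric $d$, and put $|g|=d(g,1)$. Then $G$ is isometrically isomorphic to $(\UU^0(A),d_A)$, for a unital C$^*$-algebra $A$ of real rank zero, if and only if the following conditions hold:
\begin{enumerate}[$(a)$]
\item $G$ is a complete length space of diameter $\pi$;
\item $|g^2|=2|g|$ if $|g|\le\pi/2$, and every element of length less than $\pi$ is the square of an element of length less than $\pi/2$;
\item the centre of $G$ contains a copy of $\TT$ on which $|\lambda|=|\arg\lambda|$, and
$$|g^2|=2\max\{|ig|,|{-i}g|\}-\pi\qquad(g\in G).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Section \ref{s nec}. Conversely, the maps $s_xy=xy^{-1}x$ make $G$ a spectral symmetric space. Indeed, (R2) follows from bi-invariance, and $d(s_xy,y)=|(xy^{-1})^2|$ gives (R1) and (T2). If $yx^{-1}=h^2$, then $s_{hx}x=y$, which gives (R3). Axiom (T1) is clear. By Theorem \ref{t main} we may identify $G$ with some $\UU^0(M)$, respecting the units, the reflections and the action of $\TT$.

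By Theorem \ref{t known}$(b)$, the left and right multiplications by $g\in G$ extend to real linear isometries $T_g$ and $R_g$ of $M$. They are complex linear, because they commute with $\TT$ on the spanning set $G$. For $x=\sum\alpha_jg_j\in M$ put $T_x=\sum\alpha_jT_{g_j}$. Then $T_xh=R_hx$ for $h\in G$. So $T_x$ depends only on $x$, and $\|T_xh\|=\|x\|$ on $G$. The closed convex hull of $G$ is the unit ball, so $\|T_x\|\le\|x\|$. Thus $xy=T_xy$ is a bilinear extension of the group law, and it makes $M$ a unital associative Banach algebra $A$.

Let $h\in M_{sa}$. The Jordan exponential $\gamma(t)=e^{ith}$ satisfies $\gamma(t)\gamma(r)^{-1}\gamma(t)=\gamma(2t-r)$. Hence $\gamma(nt)=\gamma(t)^n$ for $n\in\ZZ$, and by continuity $\gamma$ is a one-parameter subgroup of $G$. Its derivative at zero is $ih$, so it is also the exponential of $ith$ in $A$. Since $\|\gamma(t)\|=1$, the element $h$ is hermitian in $A$. The Vidav--Palmer theorem states that a unital Banach algebra spanned over $\mathbb C$ by its hermitian elements is a C$^*$-algebra, for the involution which fixes them (see \cite{CR}). So $A$ is a C$^*$-algebra with the involution of $M$. Comparing second derivatives of $\gamma$ shows that the two squares of $h$ agree. Therefore $M$ is the Jordan algebra of $A$, and $A$ has real rank zero and $G=\UU^0(A)$.
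\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E.M. Alfsen, F.W. Shultz, \emph{Geometry of State Spaces of Operator Algebras}, Birkh\"auser, Boston, 2003.

\bibitem{BP} L.G. Brown, G.K. Pedersen, C$^*$-algebras of real rank zero, \emph{J. Funct. Anal.} \textbf{99} (1991), 131--149.

\bibitem{CR} M. Cabrera Garc\'ia, \'A. Rodr\'iguez Palacios, \emph{Non-Associative Normed Algebras, Vol. 1}, Cambridge University Press, 2014.

\bibitem{CEHMP} M. Cueto-Avellaneda, Y. Enami, D. Hirota, T. Miura, A.M. Peralta, Surjective isometries between unitary sets of unital JB$^*$-algebras, \emph{Linear Algebra Appl.} \textbf{643} (2022), 39--79.

\bibitem{CP} M. Cueto-Avellaneda, A.M. Peralta, Can one identify two unital JB$^*$-algebras by the metric spaces determined by their sets of unitaries?, \emph{Linear Multilinear Algebra} \textbf{70} (2022).

\bibitem{Da} B. Davies, Onsager's algebra and the Dolan--Grady condition in the non-self-dual case, \emph{J. Math. Phys.} \textbf{32} (1991), 2945--2950.

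\bibitem{EHQ} J.-H. Eschenburg, E. Heintze, P. Quast, Symmetric spaces with rectangular unit lattices, revisited, arXiv:2509.16166.

\bibitem{FS} N. Filonov, Y. Safarov, On the relation between an operator and its self-commutator, \emph{J. Funct. Anal.} \textbf{260} (2011); arXiv:0909.1076.

\bibitem{HOS} H. Hanche-Olsen, E. St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, London, 1984.

\bibitem{Ha} O. Hatori, Isometries of the unitary groups in C$^*$-algebras, \emph{Studia Math.} \textbf{221} (2014), 61--86.

\bibitem{HHMM} O. Hatori, G. Hirasawa, T. Miura, L. Moln\'ar, Isometries and maps compatible with inverted Jordan triple products on groups, \emph{Tokyo J. Math.} \textbf{35} (2012), 385--410.

\bibitem{HM} O. Hatori, L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

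\bibitem{Ka} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

\bibitem{LRW} B. Lemmens, M. Roelands, M. Wortel, Infinite dimensional symmetric cones and gauge-reversing maps, arXiv:2504.12487.

\bibitem{Lin} H. Lin, Exponential rank of C$^*$-algebras with real rank zero and the Brown--Pedersen conjectures, \emph{J. Funct. Anal.} \textbf{114} (1993), 1--11.

\bibitem{Lo} O. Loos, Charakterisierung symmetrischer R-R\"aume durch ihre Einheitsgitter, \emph{Math. Z.} \textbf{189} (1985), 211--226.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Po} D.H.J. Polymath, Homogeneous length functions on groups, \emph{Algebra Number Theory} \textbf{12} (2018); arXiv:1801.03908.

\bibitem{RT} M. Roelands, S. Tiersma, An order-theoretic characterization of JB-algebras, arXiv:2507.09526.

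\bibitem{Ti} S. Tiersma, An order-theoretic characterization of C$^*$-algebras, arXiv:2604.16904.

\bibitem{Va} J. V\"ais\"al\"a, A proof of the Mazur--Ulam theorem, \emph{Amer. Math. Monthly} \textbf{110} (2003), 633--635.

\bibitem{Wr} J.D.M. Wright, Jordan C$^*$-algebras, \emph{Michigan Math. J.} \textbf{24} (1977), 291--302.

\bibitem{WY} J.D.M. Wright, M.A. Youngson, A Russo--Dye theorem for Jordan C$^*$-algebras, in \emph{Functional Analysis: Surveys and Recent Results}, North-Holland, 1977, 279--282.

\bibitem{Yo} L.C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
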